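\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{pattern}{Forbidden~Pattern}

\newcommand{\df}[1]{\emph{#1}}
\setlist{itemsep=2pt,topsep=4pt}

\title{Layered Width Three Is Necessary\\ in the Planar Product Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product structure for a graph is an embedding of it into a strong product
$H\boxtimes P\boxtimes K_c$, where $H$ has small treewidth and $P$ is a path.
The order $c$ of the clique is called the layered width. Every planar graph has
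a product structure with treewidth three and layered width three. The first of
these two constants is known to be optimal, whereas it has been open whether the
second one can be lowered. We prove that it cannot, by constructing a planar
graph that is not contained in $H\boxtimes P\boxtimes K_2$ for any graph $H$ of
treewidth at most three and any path $P$. Consequently, the smallest treewidth
that works for all planar graphs is exactly four for $c=2$, and it drops to three
precisely when $c\ge 3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Representing graphs inside products of simpler graphs has become a standard
method of structural graph theory, with applications to queue
layouts~\cite{DJMMUW}, nonrepetitive colorings~\cite{DEJWW} and adjacency
labelings~\cite{DEGJMM}, among many others. In the \df{strong product} of two
graphs, two distinct pairs of vertices are adjacent if they are equal or adjacent
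in each coordinate. We write $G\subseteq G'$ if $G$ is isomorphic to a subgraph
of $G'$. Let us call a pair $(t,c)$ \df{feasible} if every planar graph $G$
satisfies $G\subseteq H\boxtimes P\boxtimes K_c$ for some graph $H$ of treewidth
at most $t$ and some path $P$. The number $c$ is the \df{layered width}.

Building on work of Pilipczuk and Siebertz~\cite{PS}, Dujmovi\'c, Joret, Micek,
Morin, Ueckerdt and Wood~\cite{DJMMUW} proved that $(8,1)$ and $(3,3)$ are
feasible. Ueckerdt, Wood and Yi~\cite{UWY} improved the first pair to $(6,1)$,
and the intermediate pair $(4,2)$ is feasible as well;
see~\cite[Theorem~1]{BGMO}.

Most applications obtain their best bounds from the pair $(3,3)$~\cite{DHMW},
since these bounds tend to be exponential in $t$ and only linear in $c$. For
example, this pair yields the bound $768$ on the nonrepetitive chromatic number of
planar graphs~\cite{DEJWW} and the original bound $49$ on their queue
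number~\cite{DJMMUW}. If $(3,2)$ were feasible, the same proofs would give $512$
and $33$. (Pupyrev~\cite{Pup} recently reached the latter value by other means.)

Several limits of the product structure theorem are known. No pair with $t\le 2$
is feasible~\cite{DJMMUW}, even if the path may be replaced by a
tree~\cite{DHKWY}. The maximum degree of $H$ cannot be bounded in terms of that
of $G$~\cite{DJMMW}. Merker, Scherzer and Schneider~\cite{MSS} constructed a
planar graph for which every partition into shortest paths has a quotient of
treewidth at least five. None of these results restricts the layered width once
$t\geq 3$, and we are not aware of a published argument that excludes $(3,2)$, or
even $(3,1)$. The difficulty is that a lower bound has to defeat far more than the
known constructions. The vertices mapped to one vertex of $H$ need not induce a
connected subgraph, and the projection to $P$ need not resemble a breadth-first
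search.

\medskip\noindent\textbf{Our contribution.}
We determine the optimal layered width for treewidth three.

\begin{theorem}\label{thm:main}
There is a planar graph $G$ such that $G\not\subseteq H\boxtimes P\boxtimes K_2$
for every graph $H$ of treewidth at most three and every path $P$.
\end{theorem}

\noindent Combined with the feasibility of $(3,3)$ and $(4,2)$ and with the lower
bound $t\ge3$, this classifies all pairs with $c\ge 2$.

\begin{corollary}\label{cor:main}
Let $c\ge 2$. The pair $(t,c)$ is feasible if and only if $t\ge 4$, or $t=3$ and
$c\ge 3$.
\end{corollary}

Our replication step follows the proof by Bekos, Kaufmann, Klute, Pupyrev, Raftopoulou and
Ueckerdt~\cite{BKKPRU} that some planar graphs need four pages in a book
embedding, a result also proved by Yannakakis~\cite{Yan}. As in~\cite{BKKPRU}, we
build a long gadget between two poles, let many copies of it share these poles,
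and attach such bundles along edges. The pigeonhole principle then supplies a
well-behaved copy, in which we exclude a list of local patterns. In our setting a
copy is well-behaved if the parts containing the poles do not enter it;
replication serves the same purpose in the lower bound $t\ge 3$ of~\cite{DJMMUW}.
We also use the bramble argument of Seymour and Thomas~\cite{ST} and the Hex
lemma. The new ingredients are the gadget and a counting argument on two fixed
layers. No step of the proof relies on a computer.

Section~\ref{sec:preliminaries} translates the problem into the language of
layered partitions, and Section~\ref{sec:graph} describes the graph. The counting
argument is given in Section~\ref{ssec:idea}, except for one lemma, which is
proved by a case analysis in Section~\ref{ssec:cases}.
Section~\ref{sec:conclusions} lists some open problems.

\section{Preliminaries}
\label{sec:preliminaries}

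A \df{layering} of a graph $G$ is a map $\lambda\colon V(G)\to\mathbb Z$ with
$|\lambda(x)-\lambda(y)|\le 1$ for each edge $xy$. The set $\lambda^{-1}(i)$ is
\df{layer} $i$. Suppose that $G\subseteq H\boxtimes P\boxtimes K_2$, where $H$ has
treewidth at most three. The $P$-coordinate defines a layering of $G$, and the
$H$-coordinate defines a partition of $V(G)$ into \df{parts}. Take a tree
decomposition of $H$ of width at most three in which no bag is contained in an
adjacent bag. It gives a tree $T$ whose nodes carry sets of parts, again called
\df{bags}, with the following properties.

\begin{enumerate}[label=(D\arabic*)]
\item Every part has at most two vertices in each layer.
\item Every bag has at most four parts, and adjacent bags share at most three.
\item The bags containing a given part form a non-empty subtree of $T$, and the
parts containing the two ends of an edge of $G$ appear in a common bag.
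\end{enumerate}

A bag \df{meets} a vertex set $R$ if one of its parts intersects $R$. We call a
non-empty set $R$ \df{coherent} if it is a part or induces a connected subgraph.
By (D3), the bags meeting a coherent set $R$ form a subtree $T(R)$. Two coherent
sets are \df{linked} if some bag meets both. In particular, they are linked if
they intersect or are \df{adjacent}, that is, joined by an edge. We identify a
vertex with the corresponding singleton.

\begin{lemma}\label{lem:bags}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every family of pairwise linked coherent sets, some bag meets all its
members.
\item If coherent sets $R$ and $R'$ are not linked, then there is a set $\sigma$ of
at most three parts, all disjoint from $R\cup R'$, such that every path from $R$ to
$R'$ intersects a part in $\sigma$. Moreover, $\sigma$ contains every part that
is linked to both $R$ and $R'$.
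\item If four distinct parts are pairwise linked, then no connected set disjoint
from them is adjacent to all four.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is the Helly property of subtrees. For (ii), take an edge of the shortest
path in $T$ between $T(R)$ and $T(R')$, and let $\sigma$ be the intersection of
its two bags. Neither $T(R)$ nor $T(R')$ contains this edge, so the parts in
$\sigma$ avoid $R\cup R'$. Every subtree intersecting both $T(R)$ and $T(R')$ does
contain it, and the remaining claims follow from (D3). A set violating (iii)
would, by (i), give a bag with five parts.
\end{proof}

A \df{triangulated disc} is a plane graph that is bounded by a cycle and whose
inner faces are triangles. We need the well-known Hex lemma in the following form;
see~\cite{Gale} for the argument.

\begin{lemma}[Hex lemma]\label{lem:hex}
Let the boundary of a triangulated disc $D$ be divided into four consecutive paths
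$P_1,\dots,P_4$, each sharing an endpoint with the next. For every
$X\subseteq V(D)$, there is a path from $P_1$ to $P_3$ in $D[X]$ or a path from
$P_2$ to $P_4$ in $D-X$.
\end{lemma}

\section{The Basic Graph Structure}
\label{sec:graph}

Throughout, we use the constants
\[
h=100,\qquad m=2000,\qquad n=8m^2,\qquad w=nm .
\]
Our gadget $Q$ arises from a triangulation, the \df{frame}, by filling each face
with three large grids.

\paragraph{The frame.}
The frame has two \df{poles} $A,B$ and $n$ \df{hubs} $z_1,\dots,z_n$; see
Fig.~\ref{fig:frame}. Its \df{light} edges are $AB$, $Az_i$ for odd $i$, $Bz_i$ for
even $i$, $Bz_1$, and $Az_n$. Its \df{heavy} edges are
\[
e_i=z_iz_{i+1}\quad(1\le i\le n-1)\qquad\text{and}\qquad
g_i=z_{i-1}z_{i+1}\quad(2\le i\le n-1).
\]
The frame is a plane triangulation. For $2\le i\le n-1$, the edge $g_i$ separates
the \df{middle face} $M_i=z_{i-1}z_iz_{i+1}$ from the \df{side face} $S_i$. The
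third corner of $S_i$ is $A$ for even $i$ and $B$ for odd $i$; we call it the
\df{pole of $S_i$}. The edges of $M_i$ are $e_{i-1}$, $e_i$ and $g_i$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,fill=white,inner sep=0pt,
  minimum size=15pt,font=\small}]
\useasboundingbox (-0.2,-2.5) rectangle (10.2,2.5);
\node[vx] (A) at (4.8,2) {$A$};
\node[vx] (B) at (6,-2) {$B$};
\foreach \i in {1,3,5,7}{\node[vx] (z\i) at (1.2*\i,0.6) {$z_{\i}$};
  \draw (A)--(z\i);}
\foreach \i in {2,4,6,8}{\node[vx] (z\i) at (1.2*\i,-0.6) {$z_{\i}$};
  \draw (B)--(z\i);}
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7,7/8,1/3,3/5,5/7,2/4,4/6,6/8}
  {\draw[very thick,dashed] (z\i)--(z\j);}
\draw (B) to[out=180,in=-90] (z1);
\draw (A) to[out=0,in=90] (z8);
\draw (A) .. controls (-1.5,2.6) and (-2,-3) .. (B);
\node at (4.8,0.2) {$M_4$};  \node at (4.8,1.05) {$S_4$};
\node at (6,-0.2) {$M_5$};   \node at (6,-1.05) {$S_5$};
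\end{tikzpicture}
\caption{The frame, drawn with eight hubs. Light edges are solid and heavy edges
are dashed.}
\label{fig:frame}
\end{figure}

\paragraph{Sheets.}
A \df{sheet} over a path $q_0\dots q_k$ is obtained as follows. Take a grid with
$h$ rows and with columns $0,\dots,2kw$, and add one diagonal to each of its
squares. Join $q_j$ to those vertices of the top row whose column $i$ satisfies
$|i-2jw|\le w$. The result is a triangulated disc. We call column $2jw$ the
\df{column of $q_j$}. Neighbors of two non-consecutive vertices of the path are at
least $2w$ columns apart, which gives the first property that we need.

\begin{fact}\label{fact:sheet}
Consider a connected set of at most $w$ vertices in the grid of a sheet. Any two
of its neighbors on the underlying path are equal or adjacent.
\end{fact}

\paragraph{The gadget.}
In each face $f=xyz$ of the frame, place a vertex, the \df{center} of $f$, and
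three paths of length $2w+2$ starting at it. These are the \df{arms} of $f$, one
for each edge of $f$. The arms of $xy$ and $xz$ together form a path. Put a sheet
over this path, call it the \df{sheet of $x$}, and join $x$ to its whole bottom
row. Do the same for $y$ and $z$.

Let $q$ be a vertex on the arm of $xy$ other than the center. Together with its
columns in the sheets of $x$ and $y$, it forms a path from a neighbor of $x$ to a
neighbor of $y$. We call this path a \df{rung}. The rungs of an arm are pairwise
disjoint, and we number them $1,\dots,2w+2$, starting next to the center.

Finally, delete every heavy edge and identify the last rungs of its two arms,
which run alongside it on its two sides. The resulting graph is the gadget $Q$,
and it is planar. The two arms of a heavy edge, with their rungs, form one
\df{corridor}. Each arm of a light edge forms a corridor of its own. Thus every
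face of the frame has three corridors. From now on, the word \df{face} always
refers to the frame.

\paragraph{Cells.}
Choose one rung in each of the three corridors of a face $f=xyz$. These rungs and
the portions of the bottom rows between them bound a triangulated disc that
contains the center of $f$ and no vertex of the frame. We call such a disc a
\df{cell} of $f$. It consists of a subdivided claw, its \df{ridge}, and of three
sheets, one for each corner of $f$. (A sheet may extend across an identified
rung.) The cell bounded by the rungs with number $w+1$ on the arms of $f$ is the
\df{core} of $f$.

A vertex set $X$ \df{cuts} the edge $xy$ in a cell $C$ if $C[X]$ contains a path
between the bottom rows of the sheets of $x$ and $y$. Such a path is a \df{cut}. A
\df{tripod} of $C$ is a connected set in $C$ that intersects all three bottom
rows. Cuts and tripods are our counterparts of the bipods and tripods from which
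the known product structures are assembled~\cite{DJMMUW,BGMO}.

\begin{fact}\label{fact:hex}
Let $C$ be a cell of a face $xyz$, and let $X$ avoid the three rungs bounding $C$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ does not cut $xy$ in $C$, then $C-X$ has a path from the bounding rung
of $xy$ to the bottom row of the sheet of $z$.
\item If $X$ cuts neither $xy$ nor $xz$ in $C$, then $C-X$ has a path between the
bounding rungs of $xy$ and $xz$.
\end{enumerate}
\end{fact}
\begin{proof}
We apply Lemma~\ref{lem:hex}. For (i), let $P_1$ and $P_3$ be the bottom rows of
$x$ and $y$, and let $P_2$ be the rung of $xy$. We obtain a path in $C-X$ from
$P_2$ to the bottom row of $z$ or to one of the other two rungs. In the latter
case we extend it along that rung. For (ii), let $P_2$ and $P_4$ be the rungs of
$xy$ and $xz$, and let $P_1$ be the bottom row of $x$. A path in $C[X]$ from $P_1$
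to $P_3$ would end in the bottom row of $y$ or $z$, and so it would be a cut of
$xy$ or $xz$.
\end{proof}

\begin{fact}\label{fact:tripods}
Any two tripods of the same cell intersect.
\end{fact}
\begin{proof}
The cell and the three corners $x,y,z$, each joined to its bottom row, form a
plane graph with $x,y,z$ on the outer face. Add a vertex adjacent to $x,y,z$ in
that face. Two disjoint tripods would yield a $K_{3,3}$ minor of this planar graph.
\end{proof}

\paragraph{The final graph.}
Start with a star with center $A$ and six leaves. Along each of its edges, attach
$m$ copies of $Q$ by identifying their edge $AB$ with this edge, so that pole $A$
is always the center of the star. This is the graph $G$. It is planar, since it is
obtained by gluing planar graphs along single edges.

The light edges join $A$ to every vertex of a frame by a path of length at most
two. Hence every bottom row is within distance $3$ of $A$, and all of $G$ is within
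distance $h+3=103$ of $A$.

\section{A Combinatorial Proof}
\label{sec:combinatorial}

Assume for a contradiction that $G\subseteq H\boxtimes P\boxtimes K_2$ with $H$ of
treewidth at most three. Fix a layering $\lambda$, parts and bags as in
Section~\ref{sec:preliminaries}, and shift $\lambda$ so that $\lambda(A)=0$.

\subsection{The Idea}
\label{ssec:idea}

We call the layers $4$ and $-4$, and the vertices in them, \df{critical}. By (D1),
every part has at most four critical vertices. We will find a sequence of parts
that separate the gadget one after the other, and show that each step of this
sequence uses up five critical vertices.

\paragraph{Selecting a copy.}
Only $207$ layers can be non-empty, so every part has at most $414$ vertices. Call
a union of at most four parts \df{small}. A small set has fewer than $m$ vertices,
and at most eight in each layer.

The seven vertices of the star lie in three layers, so they are not all in one
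part. Let $B$ be a leaf outside the part of $A$. The parts of $A$ and $B$ together
have fewer than $m$ vertices. Hence, among the $m$ copies of $Q$ attached along
$AB$, there is one in which these two parts contain only the poles. From now on,
$Q$ denotes this copy.

The two ends of every edge of the frame are linked. This is clear for a light
edge. The ends of a heavy edge are joined through more than $m$ disjoint rungs, so
they are linked by Lemma~\ref{lem:bags}(ii).

\paragraph{The cost of separating.}
The next two lemmas provide all the critical vertices that we will count.

\begin{lemma}\label{lem:cost}
Let $X$ be a small set and let $C$ be a cell of a face $f$.
\begin{enumerate}[label=(\roman*)]
\item Every cut in $C[X]$ has two vertices in the same critical layer.
\item If $X$ cuts two different edges of $f$ in $C$, then $X$ has at least three
critical vertices in $C$.
\item If $X$ cuts all three edges of $f$ in $C$, then $X\cap C$ has three vertices
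in the same critical layer.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ has at most $72<h$ vertices in the layers $-4,\dots,4$. Thus every path
in $X$ with at least $h$ vertices leaves these layers. A cut visits all $h$ rows of
a sheet, and its ends lie in the layers $-3,\dots,3$. It therefore passes through
one of the critical layers twice, which proves (i).

We claim that every tripod $Y$ of $C[X]$ has three vertices in the same critical
layer. Let $Y_0$ be the set of ridge vertices of $Y$. It is non-empty, because the
three grids are connected only through the ridge. If a path in $Y$ joins two ridge
vertices through a grid, then these vertices are adjacent on the ridge by
Fact~\ref{fact:sheet}. So $Y_0$ induces a subtree of the ridge. In each of the
three grids, $Y$ contains a path from the bottom row to a top-row neighbor of $Y_0$.
These paths are disjoint and have at least $h$ vertices each. Extending them inside
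$Y_0$, we obtain three paths $R_1,R_2,R_3$ from the bottom rows to a common vertex
$q\in Y_0$ that pairwise share only $q$.

If $|\lambda(q)|>4$, then each $R_i$ has a vertex other than $q$ in the critical
layer between $0$ and $\lambda(q)$. If $|\lambda(q)|\le4$, then each $R_i$ leaves the
layers $-4,\dots,4$ and returns, so it has two vertices in one critical layer. For
two of the paths this is the same layer, and they share only $q$. In both cases the
claim follows.

If cuts of two different edges intersect, then their union is a tripod, and the
claim gives both (ii) and (iii). Otherwise the cuts are pairwise disjoint. By (i),
two such cuts contain four critical vertices, and three such cuts contain four
vertices of the same critical layer.
\end{proof}

\begin{lemma}\label{lem:rainbow}
If the corners of a face $f$ lie in three different parts, then one of these parts
has a critical vertex in the core of $f$.
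\end{lemma}
\begin{proof}
The three corners and all tripods of the core are pairwise linked. Indeed, the
corners are linked to each other, every tripod is adjacent to every corner, and
any two tripods intersect by Fact~\ref{fact:tripods}. By Lemma~\ref{lem:bags}(i),
some bag contains the three parts and meets every tripod of the core. Let $X$ be
the union of the parts in this bag.

On each arm of $f$, choose a rung with number at most $w+1$ that avoids $X$. These
rungs bound a cell $C$ inside the core. If $X$ did not cut some edge of $f$ in $C$,
then the rung of that edge and the path from Fact~\ref{fact:hex}(i) would form a
tripod of the core that avoids $X$. So $X$ cuts all three edges. By
Lemma~\ref{lem:cost}(iii), $X\cap C$ has three vertices in one critical layer. At
most two of them belong to the fourth part of the bag, if there is one.
\end{proof}

\paragraph{Ports.}
Let $W$ be the union of the parts that contain a hub of $Q$. Then $|W|\le nm=w$. In
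every corridor we can therefore fix a rung that avoids $W$ and has number greater
than $w+1$. We call it the \df{port} of the corridor. A heavy edge has just one
port, and this port is adjacent to both ends of the edge.

From now on, \df{the cell} of a face is the one bounded by its three ports, and
``in $f$'' means ``in the cell of $f$''. The cell of $f$ contains the core of $f$.
Cells of different faces overlap only in ports, so each vertex of $W$ lies in at
most one of them. Fact~\ref{fact:hex} applies to these cells for every
$X\subseteq W$.

For $2\le i\le n-2$, a part $v$ \df{seals} the edge $e_i$ if $z_i,z_{i+1}\in v$ and
$v$ cuts $e_i$ in $M_i$ or in $M_{i+1}$. For each sealed edge, we fix one of these
two faces in which $v$ cuts it, and call this face its \df{seat}.

\begin{lemma}\label{lem:sealed}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $R$ and $R'$ be coherent sets, each adjacent to both poles, with
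$z_a\in R$, $z_b\in R'$ and $a<b$. If $R$ and $R'$ are not linked, then some edge
$e_k$ with $a<k<b$ is sealed.
\item At least four different parts seal an edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\sigma$ be given by Lemma~\ref{lem:bags}(ii). It contains the parts of the
two poles and at most one further part $X$; put $X=\emptyset$ if there is none.
Then $z_a,z_b\notin X$, and no path of $Q-(\{A,B\}\cup X)$ joins $z_a$ and $z_b$.
We construct such a path under the assumption that no $e_k$ with $a<k<b$ is sealed.

If $X$ contains no hub, we join any two consecutive hubs through a rung that avoids
$X$. So assume that $X\subseteq W$. Two consecutive hubs outside $X$ are joined
through a port. It remains to bypass each maximal sequence $z_k,\dots,z_l$ of hubs
in $X$, where $a<k\le l<b$. If $k=l$, we use the port of $g_k$. Otherwise, $X$ cuts
none of $e_k,\dots,e_{l-1}$ in either of its two faces. By
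Fact~\ref{fact:hex}(ii), applied in $M_{k+1},\dots,M_{l-1}$, the ports of these
edges are joined to each other outside $X$. By Fact~\ref{fact:hex}(i), applied in
$M_k$ and $M_l$, they are also joined to $z_{k-1}$ and $z_{l+1}$.

(ii) Let $R_k$ consist of $z_k$, $z_{k+1}$ and the port of $e_k$. This set is
connected and adjacent to both poles. For $1\le a\le n-2m-1$, the $m+1$ sets
$R_a,R_{a+2},\dots,R_{a+2m}$ are disjoint, so no bag meets all of them. By
Lemma~\ref{lem:bags}(i), two of them are not linked. By (i), some $e_k$ with
$a<k<a+2m$ is sealed. Taking $a=1+2ms$ for $s=0,\dots,3m$, we find $3m+1$ sealed
edges. A single part seals at most $m$ edges.
\end{proof}

\paragraph{Stretches.}
Let $e_i$ and $e_j$, with $i<j$, be sealed by different parts $v$ and $v'$, and
suppose that no $e_k$ with $i<k<j$ is sealed. Since $z_{i+1}\in v$ and $z_j\in v'$,
we have $j\ge i+2$. The faces $M_k$ and $S_k$ with $i+1\le k\le j$ form a
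\df{stretch}. The only seats that it can contain are $M_{i+1}$, as the seat of
$e_i$, and $M_j$, as the seat of $e_j$. The \df{excess} of a face $f$ of the
stretch is the number of critical vertices of $v\cup v'$ in $f$, reduced by two if
$f$ is a seat. It is non-negative by Lemma~\ref{lem:cost}(i).

\begin{lemma}\label{lem:stretch}
The faces of every stretch have total excess at least three.
\end{lemma}

We postpone the proof to Section~\ref{ssec:cases} and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the sealed edges by increasing index, and divide the list into maximal runs of
edges sealed by the same part. Let $r$ be the number of runs. By
Lemma~\ref{lem:sealed}(ii), $r\ge4$. Let $Z\subseteq W$ be the union of the at most
$r$ sealing parts. It has at most $4r$ critical vertices.

Mark the seat of one edge from each run. Edges from different runs have indices that
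differ by at least two, so the $r$ marked faces are distinct. For a face $f$, let
$\zeta(f)$ be the number of critical vertices of $Z$ in $f$, reduced by two if $f$ is
marked. By Lemma~\ref{lem:cost}(i), $\zeta(f)\ge0$. If $f$ belongs to a stretch, then
$\zeta(f)$ is at least the excess of $f$. There is one stretch between any two
consecutive runs, and these $r-1$ stretches have no face in common.
Lemma~\ref{lem:stretch} now gives
\[
4r\;\ge\;2r+\sum_f\zeta(f)\;\ge\;2r+3(r-1)\;=\;5r-3 ,
\]
which contradicts $r\ge4$.
\end{proof}

\subsection{Case analysis}
\label{ssec:cases}

It remains to prove Lemma~\ref{lem:stretch}. Consider a stretch with $i,j,v,v'$ as
above, put $X=v\cup v'$, and assume that the total excess is at most two. Unless
another set is named, all cuts are cuts by $X$, and a \df{component} is a component
of $Q-(\{A,B\}\cup X)$. A port \df{reaches} a vertex or a part if its component is
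adjacent to it.

Each of $v$ and $v'$ contains two consecutive hubs and is therefore adjacent to both
poles. By Lemma~\ref{lem:sealed}(i), applied with $a=i+1$ and $b=j$, the parts $v$ and
$v'$ are linked. So Lemma~\ref{lem:bags}(iii) shows that
\begin{equation}\label{eq:four}
\text{no component is adjacent to all of $A$, $B$, $v$ and $v'$.}
\end{equation}

We call $e_{i+1},\dots,e_{j-1}$ and $g_{i+1},\dots,g_j$ the \df{inner} edges of the
stretch, and $M_{i+1}$ and $M_j$ its \df{end faces}. A side face $S_k$ is \df{split}
if one of $z_{k-1},z_{k+1}$ lies in $v$ and the other in $v'$. We use three rules
for the faces of the stretch.

\begin{enumerate}[label=(E\arabic*)]
\item An end face in which an inner edge is cut has excess at least one.
\item Any other face has excess at least two if an inner edge is cut in it, and at
least three if two inner edges are cut in it.
\item A split face has excess at least one.
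\end{enumerate}

Rules (E1) and (E2) follow from Lemma~\ref{lem:cost}(i) and (ii); note that the
sealed edge which is cut in a seat is not inner. Rule (E3) follows from
Lemma~\ref{lem:rainbow}, because the part of a pole has no vertex in any cell. We also
recall from Fact~\ref{fact:hex} that two ports of a face lie in the same component if
neither of their edges is cut in that face, and that the port of $g_k$ reaches the
pole of $S_k$ if $g_k$ is not cut in $S_k$.

We distinguish the following cases, and rule out each of them by one forbidden pattern.

\begin{enumerate}[label=\textbf{C.\arabic*}]
\item $j=i+2$.
\item $j\ge i+3$, and some $e_k$ is cut in one of $M_{i+2},\dots,M_{j-1}$.
\item $j\ge i+4$, and no $e_k$ is cut in any of $M_{i+2},\dots,M_{j-1}$.
\item $j=i+3$, and no $e_k$ is cut in $M_{i+2}$.
\end{enumerate}

\begin{pattern}[Case C.1]
$j=i+2$.
\end{pattern}
\begin{proof}
We have $z_i,z_{i+1}\in v$ and $z_{i+2},z_{i+3}\in v'$, so both $S_{i+1}$ and $S_{i+2}$
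are split. By (E3), each of them has excess exactly one, and the two middle faces have
excess zero. By (E1) and (E2), no inner edge is cut anywhere in the stretch. Thus the
ports of $g_{i+1}$, $e_{i+1}$ and $g_{i+2}$ lie in one component. This component is
adjacent to both poles, to $z_{i+1}\in v$ and to $z_{i+2}\in v'$, contrary
to~\eqref{eq:four}.
\end{proof}

\begin{pattern}[Case C.2]
$j\ge i+3$, and some $e_k$ is cut in one of $M_{i+2},\dots,M_{j-1}$.
\end{pattern}
\begin{proof}
Here $i+1\le k\le j-1$. By (E2), the face containing the cut has excess two, and all
other faces have excess zero. Hence no other inner edge is cut anywhere in the stretch,
and no side face is split. In particular, the port of every inner edge $g_l$ reaches the
pole of $S_l$. Moreover, the ports of
\[
g_{i+1},e_{i+1},g_{i+2},\dots,e_{k-1},g_k
\qquad\text{and of}\qquad
g_{k+1},e_{k+1},g_{k+2},\dots,e_{j-1},g_j
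\]
lie in one component $L$ and in one component $L'$, respectively. The component $L$ is
adjacent to $z_i\in v$, and $L'$ is adjacent to $z_{j+1}\in v'$. Since $S_k$ and $S_{k+1}$
have different poles, \eqref{eq:four} implies that $L\ne L'$.

If $z_k\notin X$, then $k\ge i+2$, and $z_k$ joins the port of $e_{k-1}$ in $L$ to the port
of $g_{k+1}$ in $L'$. If $z_{k+1}\notin X$, then $k\le j-2$, and $z_{k+1}$ joins the port of
$g_k$ in $L$ to the port of $e_{k+1}$ in $L'$. Both are impossible, so $z_k,z_{k+1}\in X$.

Suppose that $k\ge i+2$. Then $L$ contains the ports of $g_{k-1}$, $e_{k-1}$ and $g_k$. It
is thus adjacent to both poles and to $z_k$ and $z_{k+1}$, as well as to $v$.
By~\eqref{eq:four}, $z_k,z_{k+1}\in v$. In the same way, $k\le j-2$ implies that
$z_k,z_{k+1}\in v'$. So the two inequalities do not both hold, while at least one of them
holds because $j\ge i+3$. Therefore either $k=j-1$ and $z_{j-1}\in v$, or $k=i+1$ and
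$z_{i+2}\in v'$. In the first case $S_j$ is split, and in the second case $S_{i+1}$ is
split. This is a contradiction.
\end{proof}

The last two cases start with a common observation. In both of them, the ports of
$e_{i+1},\dots,e_{j-1}$ lie in a single component $D$, which is adjacent to $z_{i+1}\in v$
and to $z_j\in v'$. By~\eqref{eq:four}, there is a pole $p$ that is not adjacent to $D$. Let
$i+1\le k\le j$, and suppose that $p$ is the pole of $S_k$. Then
\begin{equation}\label{eq:leak}
\text{some inner edge is cut in $M_k$ or in $S_k$.}
\end{equation}
Otherwise the port of $g_k$ would reach $p$. It would also lie in $D$, because at least one
of the edges $e_{k-1},e_k$ of $M_k$ is inner.

\begin{pattern}[Case C.3]
$j\ge i+4$, and no $e_k$ is cut in any of $M_{i+2},\dots,M_{j-1}$.
\end{pattern}
\begin{proof}
The poles of the side faces alternate. So \eqref{eq:leak} holds for $k=i+1$ and $k=i+3$, or
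for $k=i+2$ and $k=i+4$. Neither $M_{i+2}$ nor $M_{i+3}$ is an end face. By (E1) and (E2),
one of the two cuts causes excess at least two, and the other causes excess at least one in
a different face. The total excess is at least three, a contradiction.
\end{proof}

\begin{pattern}[Case C.4]
$j=i+3$, and no $e_k$ is cut in $M_{i+2}$.
\end{pattern}
\begin{proof}
Since $z_{i+1}\in v$ and $z_{i+3}\in v'$, the face $S_{i+2}$ is split and has excess at
least one. If $p$ were the pole of $S_{i+1}$ and $S_{i+3}$, then \eqref{eq:leak} would give
two further faces with positive excess. So $p$ is the pole of $S_{i+2}$, and an inner edge
is cut in $M_{i+2}$ or in $S_{i+2}$. By (E2), the first alternative gives total excess at
least three. Hence $S_{i+2}$ has excess two, and the faces
\[
S_{i+1},\quad M_{i+1},\quad M_{i+2},\quad M_{i+3},\quad S_{i+3}
\]
all have excess zero. In particular, neither $S_{i+1}$ nor $S_{i+3}$ is split. As $z_i\in v$
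and $z_{i+4}\in v'$, the hub $z_{i+2}$ lies in a part $u\notin\{v,v'\}$. We show that $u$ has
at least five critical vertices in the five faces above.

Each of $S_{i+1}$, $M_{i+2}$ and $S_{i+3}$ has its corners in three different parts. None of
these faces is a seat, so $X$ has no critical vertex in them. By Lemma~\ref{lem:rainbow}, $u$
has a critical vertex in each of them. This accounts for three vertices.

Let $p'$ be the pole of $S_{i+1}$ and $S_{i+3}$. It is adjacent to $z_i$, $z_{i+2}$ and
$z_{i+4}$, and the corners of $M_{i+2}$ lie in $v$, $u$ and $v'$. So the part of $p'$ and the
parts $v,u,v'$ are pairwise linked. Put $X'=X\cup u$, which is a small subset of $W$. We claim
that
\begin{enumerate}[label=(\alph*)]
\item $X'$ cuts $e_{i+1}$ in $M_{i+2}$, or one of $e_{i+1},g_{i+1}$ in $M_{i+1}$, or $g_{i+1}$
in $S_{i+1}$; and
\item $X'$ cuts $e_{i+2}$ in $M_{i+2}$, or one of $e_{i+2},g_{i+3}$ in $M_{i+3}$, or $g_{i+3}$
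in $S_{i+3}$.
\end{enumerate}
The port of $e_{i+1}$ is adjacent to $z_{i+1}\in v$ and to $z_{i+2}\in u$. If (a) fails, then
Fact~\ref{fact:hex} extends this port, inside the three cells and avoiding $X'$, to a connected
set that is also adjacent to $z_{i+3}\in v'$ and to $p'$. This contradicts
Lemma~\ref{lem:bags}(iii). The proof of (b) is symmetric.

Each of the cuts in (a) and (b) forces one more critical vertex of $u$, by
Lemma~\ref{lem:cost}:
\begin{itemize}
\item If the cut lies in $S_{i+1}$ or $S_{i+3}$, then $u$ has at least two critical vertices in
that face instead of one.
\item Suppose that the cut lies in $M_{i+1}$ or $M_{i+3}$, where we have not counted any vertex
so far. If this face is not a seat, then $X'$ has at least two critical vertices in it and $X$
has none. If it is a seat, then $X'$ cuts two different edges in it. So $X'$ has at least three
critical vertices there, while $X$ has exactly two.
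\item If one of the two cuts lies in $M_{i+2}$, then $u$ has at least two critical vertices in
that face instead of one. If both lie in $M_{i+2}$, then they are cuts of different edges, and
$u$ has at least three.
\end{itemize}
Altogether, $u$ has at least five critical vertices, which contradicts (D1).
\end{proof}

Since all four cases are impossible, Lemma~\ref{lem:stretch} holds, and the proof of
Theorem~\ref{thm:main} is complete.

We made no attempt to keep $G$ small. It has radius at most $103$, but its $6m$ gadgets have
$2n$ faces each, and each face holds three grids with about $8hw^2$ vertices. This amounts to
almost $10^{37}$ vertices.

\section{Conclusion}
\label{sec:conclusions}

We have shown that neither the treewidth nor the layered width can be lowered in the product
structure theorem with parameters $(3,3)$, and that treewidth four is optimal for layered width
two. Better constants in applications must therefore come from additional properties of the
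partitions. We close with three questions.

\begin{enumerate}
\item Which natural subclasses of planar graphs admit treewidth three and layered width two?
Our proof relies on poles of very large degree and on triangulated cells. It therefore says
nothing about planar graphs of bounded degree or about bipartite planar graphs.

\item Treewidth three also suffices for $1$-planar graphs and, more generally, for framed graphs
with bounded face size, at the price of a larger clique~\cite{BDHK}. What is the optimal layered
width for these classes? A natural approach is to replace our sheets by non-planar ones in which
every cut has several vertices per layer.

\item How many vertices does the smallest graph satisfying Theorem~\ref{thm:main} have? For book
embeddings, a SAT solver certified an example with only $275$ vertices~\cite{BKKPRU}. It would be
interesting to know whether an example of comparable size exists here.
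\end{enumerate}

\end{document}
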